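\documentclass[10pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IA}{I_{\mathcal{A}}}
\newcommand{\CA}{C_{\mathcal{A}}}
\DeclareMathOperator{\lcm}{lcm}

\title[Monomial curves in $\mathbb{A}^4(\Bbbk)$]{A short proof of the classification of monomial curves in $\mathbb{A}^4(\Bbbk)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric ideal, monomial curve, critical binomial, indispensable monomial, minimal system of generators.}
\subjclass{13F20 (Primary), 20M14 (Secondary).}

\begin{document}

\begin{abstract}
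In this paper we give a short proof of the theorem of Katsabekis and Ojeda that describes a minimal system of binomial generators for the ideal of a monomial curve in $\mathbb{A}^4(\Bbbk)$. The proof counts the variables available to the connected components of a fiber. It also yields their description of the critical ideal and their criterion for uniqueness of the minimal system. The only result used without proof is the graded Nakayama lemma.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bbbk$ be a field and let $\mathcal{A}=\{a_1,\ldots,a_n\}$, $n\geq 2$, be a set of relatively prime positive integers. Grade $\Bbbk[\mathbf{x}]=\Bbbk[x_1,\ldots,x_n]$ by $\deg x_i=a_i$. The monomial curve associated to $\mathcal{A}$ is defined by the toric ideal $\IA$, the kernel of the map $\Bbbk[\mathbf{x}]\to\Bbbk[t]$ that sends $x_i$ to $t^{a_i}$. Throughout, a binomial is a difference of two distinct monic monomials, and $f$ is not distinguished from $-f$ in a system of generators.

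Minimal generators of $\IA$ were found by Herzog \cite{Herzog} for $n=3$ and studied by Bresinsky \cite{Bresinsky} for $n=4$. To decide when the minimal system is unique, one looks for the binomials \cite{OH} and the monomials \cite{ATY} that no system can avoid. Katsabekis and Ojeda \cite{KO}, who credit the unpublished thesis of Pis\'on as their inspiration, did this for $n=4$. Their main theorem \cite[Theorem 3.10]{KO} is an explicit minimal system $\mathcal{S}\cup\mathcal{I}\cup\mathcal{R}$ of $\IA$. Here $\mathcal{S}$ generates the critical ideal and has one of seven forms \cite[Theorem 3.6]{KO}. The uniqueness criterion \cite[Theorem 3.11]{KO} is stated in terms of these sets. More recently, Chomicz \cite{Ch1, Ch2} has described minimal presentations of numerical semigroups with four generators by a different method, based on the geometry of Ap\'ery sets.

The argument of \cite{KO} starts with the critical ideal, which is determined by an iterated rewriting that ends in Herzog's theorem. One configuration is then excluded by the structure theory of symmetric semigroups with three generators. Finally $\mathcal{S}$ is extended to a system for $\IA$ case by case, with the help of a theorem on lattice basis ideals. Our purpose is to prove all three theorems of \cite{KO} without these tools.

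We proceed in the opposite order. The components of a fiber involve disjoint sets of variables, so with four variables a disconnected fiber has only two possible shapes. This gives a minimal system of $\IA$ at once, before any case distinction. The critical ideal comes next, because the non-critical generators have no multiples in the critical degrees. What remains is to recognize the sets $\mathcal{I}$ and $\mathcal{R}$. The statements, and the normalization of exponents in $\mathcal{R}$, are those of \cite{KO}. The use of fiber graphs is classical, and counting their components is a familiar way to treat three generators, see \cite{RG}. We know \cite{Bresinsky} only through the accounts in \cite{KO, Ch2}, and we have not seen the thesis of Pis\'on.

Section 1 recalls how minimal systems are read from the fibers. Section 2 describes the components that involve one or two variables, for arbitrary $n$. In Section 3 we take $n=4$ and obtain the critical ideal (Theorem \ref{thm:critical}), the main theorem (Theorem \ref{thm:main}) and the uniqueness criterion (Theorem \ref{thm:unique}). A closing example shows that an ``and/or'' in the original statement has to be read as ``and''.

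\section{Preliminaries on fibers and indispensable monomials}

The results of this section are well known \cite{Eliahou, Rosales, CKT}; see also \cite[Section 1]{KO}. We include their proofs.

The \textbf{fiber} $F_b$ is the set of monomials of degree $b$. Let $G_b$ be the graph on $F_b$ in which two monomials are adjacent when they have a variable in common. The \textbf{support} of a connected component is the set of indices of the variables that occur in its monomials. By construction, \emph{different components of $G_b$ have disjoint supports}.

Regard a binomial $m-m'$ with $m,m'\in F_b$ as an edge between the component of $m$ and the component of $m'$. A set of such binomials is a \textbf{tree in degree $b$} if these edges form a spanning tree on the set of components. If $G_b$ is connected, the only tree in degree $b$ is empty.

\begin{lemma}\label{lem:tree}
A set of binomials of $\IA$ is a minimal system of generators if and only if, for every $b$, its elements of degree $b$ form a tree in degree $b$.
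\end{lemma}

\begin{proof}
Let $\mathfrak{m}=\langle x_1,\ldots,x_n\rangle$. The space $(\IA)_b$ consists of the linear combinations of $F_b$ whose coefficients add up to zero. Its subspace $(\mathfrak{m}\IA)_b=\sum_i x_i(\IA)_{b-a_i}$ is spanned by the differences of adjacent vertices. Hence $(\IA/\mathfrak{m}\IA)_b$ is the space of formal combinations of components whose coefficients add up to zero. Differences of components form a basis of this space exactly when they are the edges of a spanning tree. Now apply the graded Nakayama lemma.
\end{proof}

A monomial is \textbf{indispensable} if it is a term of some element of every system of binomial generators of $\IA$.

\begin{corollary}\label{cor:indisp}
\begin{enumerate}
\item[(a)] A monomial $m\in F_b$ is indispensable if and only if $G_b$ is disconnected and $m$ is an isolated vertex.
\item[(b)] If $G_b$ is disconnected, the tree in degree $b$ is unique if and only if $|F_b|=2$.
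\end{enumerate}
\end{corollary}

\begin{proof}
Every system of binomial generators contains a minimal one. If $m$ is isolated and $G_b$ is disconnected, every tree in degree $b$ uses $m$. Otherwise the tree is empty, or it can be built on representatives of the components that are all different from $m$. This proves (a). For (b), there is a choice of tree exactly when there are more than two components or some component has more than one vertex.
\end{proof}

\section{Critical binomials and components of small support}

\begin{definition}
Let $c_i$ be the least positive integer with $c_ia_i\in\sum_{j\neq i}\mathbb{N}a_j$. The numbers $b_i=c_ia_i$ are the \textbf{critical degrees}. A binomial $x_i^{c_i}-m\in\IA$ with $x_i\nmid m$ is \textbf{critical}. The \textbf{critical ideal} $\CA$ is generated by all the critical binomials.
\end{definition}

\subsection{One variable}

The following lemma is essentially \cite[Proposition 2.3]{KO}.

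\begin{lemma}\label{lem:one}
For $u\geq 1$, the vertex $x_i^u$ is isolated if and only if $u\leq c_i$. Moreover, $G_{b_i}$ is disconnected, and $\{x_i^{c_i}\}$ is the only component with support $\{i\}$ that occurs in any disconnected graph $G_b$.
\end{lemma}

\begin{proof}
Let $u\leq c_i$, and let $x_i^vm\neq x_i^u$ have the same degree as $x_i^u$, with $x_i\nmid m$. Then $(u-v)a_i=\deg m>0$, so $u-v\geq c_i$, that is, $u=c_i$ and $v=0$. Thus $x_i^u$ is isolated, and it is alone in its fiber if $u<c_i$. Now take a critical binomial $x_i^{c_i}-m$. It shows that $G_{b_i}$ is disconnected, and that $x_i^u$ is adjacent to $x_i^{u-c_i}m$ when $u>c_i$. Finally, a component with support $\{i\}$ is a single isolated power of $x_i$, so the last claim follows.
\end{proof}

\subsection{Two variables}

Let $i\neq j$, and let $x_i^{u_i}x_j^{u_j}$ and $x_i^{v_i}x_j^{v_j}$ be distinct monomials of the same degree, say with $u_i>v_i$. Then $(u_i-v_i)a_i=(v_j-u_j)a_j$, and therefore
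\begin{equation}\label{eq:gap}
u_i-v_i\geq c_i\qquad\text{and}\qquad v_j-u_j\geq c_j .
\end{equation}

We call the pair $\{i,j\}$ \textbf{closed} if $F_{b_i}=\{x_i^{c_i},x_j^{c_j}\}$. In that case $b_i=b_j$, so the condition is symmetric. Part (b) of the next lemma may be compared with \cite[Lemma 3.8]{KO}.

\begin{lemma}\label{lem:two}
Let $K$ be a component of $G_b$ with support $\{i,j\}$, $i\neq j$.
\begin{enumerate}
\item[(a)] If $x_i^{u_i}x_j^{u_j}\in K$, then $|K|=1$ if and only if $u_i<c_i$ and $u_j<c_j$.
\item[(b)] If $|K|>1$, then $\{i,j\}$ is closed.
\item[(c)] Exactly one monomial $x_i^{u_i}x_j^{u_j}\in K$ has $0<u_i\leq c_i$, and this monomial has $u_j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u_i<c_i$ and $u_j<c_j$, then $|K|=1$ by \eqref{eq:gap}. Otherwise $K$ contains, say, a multiple $mx_i^{c_i}$ of $x_i^{c_i}$. Here $m\neq 1$, because $\{x_i^{c_i}\}$ is a component by itself. Hence $mF_{b_i}\subseteq K$. So $|K|>1$, and $F_{b_i}$ involves only $x_i$ and $x_j$. By Lemma \ref{lem:one}, $F_{b_i}=\{x_i^{c_i},x_j^v\}$ for some $v$, and $v\geq c_j$. In particular $b_j\leq b_i$. But now $K$ contains the multiple $mx_j^v$ of $x_j^{c_j}$, and the same argument gives $b_i\leq b_j$. Thus $v=c_j$, which proves (a) and (b).

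In (c), uniqueness follows from \eqref{eq:gap}. For existence, take the monomial of $K$ with the least positive $u_i$. If $u_i>c_i$, the pair is closed by (a) and (b), and replacing $x_i^{c_i}$ by $x_j^{c_j}$ gives a monomial of $K$ with a smaller positive exponent. So $u_i\leq c_i$. Then $x_i^{u_i}$ is isolated by Lemma \ref{lem:one}, so it is not in $K$, and $u_j>0$.
\end{proof}

\section{The classification in four variables}

From now on $n=4$. The whole classification rests on the following count.

\begin{proposition}\label{prop:shape}
Suppose that $G_b$ is disconnected.
\begin{enumerate}
\item[(a)] If $b$ is critical, the components of $G_b$ are the $\{x_i^{c_i}\}$ with $b_i=b$, and at most one more, which involves at least two variables.
\item[(b)] If $b$ is not critical, $G_b$ has exactly two components, and their supports are complementary pairs.
\end{enumerate}
\end{proposition}

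\begin{proof}
By Lemma \ref{lem:one}, each component other than the $\{x_i^{c_i}\}$ involves at least two variables, and the supports are disjoint. Three variables at most are available for such components in (a), and four in (b).
\end{proof}

We call the additional component in (a), when it exists, the \textbf{extra} component. We call the degrees in (b) \textbf{split}. A binomial of $\IA$ is of \textbf{type $(2,2)$} if it has the form
\begin{equation}\label{eq:type}
x_i^{u_i}x_j^{u_j}-x_k^{u_k}x_l^{u_l},\qquad \{i,j,k,l\}=\{1,2,3,4\},\quad u_1,u_2,u_3,u_4>0 .
\end{equation}
Let $b$ be split, with supports $\{i,j\}$ and $\{k,l\}$, where $i<j$ and $k<l$. By Lemma \ref{lem:two}(c), exactly one binomial \eqref{eq:type} of degree $b$ has $u_i\leq c_i$ and $u_k\leq c_k$. We denote it by $f_b$.

\begin{lemma}\label{lem:nomultiple}
If $g$ is of type $(2,2)$ and $m$ is a monomial, possibly $1$, then $\deg(mg)$ is not critical.
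\end{lemma}

\begin{proof}
For each $i$, one term of $mg$ is divisible by $x_i$ and by another variable. No such monomial lies in $F_{b_i}$, because $x_i^{c_i}$ is isolated.
\end{proof}

Part (a) of the next result is a form of \cite[Theorem 3]{Bresinsky}; see also \cite[Proposition 3.9]{KO}.

\begin{proposition}\label{prop:gens}
Choose a tree in each critical degree, and let $\mathcal{S}$ be the union of these trees. Then
\begin{enumerate}
\item[(a)] $\mathcal{B}=\mathcal{S}\cup\{f_b\mid b\text{ split}\}$ is a minimal system of generators of $\IA$;
\item[(b)] $\mathcal{S}$ is a minimal system of generators of $\CA$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{lem:tree} and Proposition \ref{prop:shape}. An element of $\mathcal{S}$ joins two components, at most one of them extra, so it is a critical binomial. Conversely, by (a), a critical binomial is a linear combination of products $mg$ of critical degree, with $m$ a monomial and $g\in\mathcal{B}$. By Lemma \ref{lem:nomultiple} every such $g$ lies in $\mathcal{S}$. Thus $\mathcal{S}$ generates $\CA$, and it does so minimally because $\mathcal{B}$ is minimal.
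\end{proof}

To list the possible forms of $\mathcal{S}$ we must exclude one configuration. This is \cite[Lemma 3.5]{KO}, with a different proof.

\begin{lemma}\label{lem:lcm}
If $b_1=b_2\neq b_3=b_4$, then $G_{b_1}$ and $G_{b_3}$ do not both have an extra component.
\end{lemma}

\begin{proof}
Put $d=\gcd(a_1,a_2)$ and $e=\gcd(a_3,a_4)$. Suppose that $G_{b_1}$ has an extra component. Its support is $\{3,4\}$, so $e$ divides $b_1=b_2$. For $i\in\{1,2\}$, write $\lcm(a_i,e)=ka_i$. This number divides $b_i$, so $k\leq c_i$. Also $ka_i=\alpha a_3+\beta a_4$ with $\alpha,\beta\in\mathbb{Z}$, and since $c_3a_3=c_4a_4$ we may take $0\leq\alpha<c_3$. If $\beta<0$, the equality $\alpha a_3=ka_i+|\beta|a_4$ contradicts the definition of $c_3$. So $\beta\geq 0$, and then $k=c_i$ by the definition of $c_i$. Thus $\lcm(a_1,e)=\lcm(a_2,e)=b_1$, and by distributivity
\[
b_1=\gcd\big(\lcm(a_1,e),\lcm(a_2,e)\big)=\lcm(d,e).
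\]
By symmetry, an extra component of $G_{b_3}$ would give $b_3=\lcm(d,e)=b_1$.
\end{proof}

Write $\mu(\CA)$ for the minimal number of generators of $\CA$.

\begin{theorem}[{\cite[Theorem 3.6]{KO}}]\label{thm:critical}
After a permutation of the variables, $\CA$ has a minimal system of generators $\mathcal{S}$ as in the table below. There $p_{ij}=x_i^{c_i}-x_j^{c_j}$, and $q_i=x_i^{c_i}-m_i$ is a critical binomial in which $m_i$ involves at least two variables. The critical degrees satisfy no equalities other than those displayed.
\[
\begin{array}{l|l|l|c}
\text{Case} & \text{equalities} & \mathcal{S} & \mu(\CA)\\ \hline
\mathrm{1} & \text{none} & q_1,\ q_2,\ q_3,\ q_4 & 4\\
\mathrm{2(a)} & b_1=b_2,\ b_3=b_4 & p_{12},\ p_{34},\ q_4 & 3\\
\mathrm{2(b)} & b_1=b_2,\ b_3=b_4 & p_{12},\ p_{34} & 2\\
\mathrm{2(c)} & b_1=b_2=b_3=b_4 & p_{12},\ p_{23},\ p_{34} & 3\\
\mathrm{3} & b_1=b_2=b_3 & p_{12},\ p_{23},\ q_4 & 3\\
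\mathrm{4(a)} & b_1=b_2 & p_{12},\ q_2,\ q_3,\ q_4 & 4\\
\mathrm{4(b)} & b_1=b_2 & p_{12},\ q_3,\ q_4 & 3
\end{array}
\]
\end{theorem}

\begin{proof}
In each critical degree $b$, join the powers $x_i^{c_i}$ with $b_i=b$ in a chain. If there is an extra component, it is connected and involves two or more variables, so one of its monomials does too. Join the last power to such a monomial. This gives a tree in degree $b$, and Proposition \ref{prop:gens}(b) applies.

If $b=b_i$ for just one $i$, the extra component exists, since $G_b$ is disconnected. If $b=b_i$ for three or four indices, there are too few variables left for it. If $b=b_i$ for exactly two indices, it may or may not exist, subject to Lemma \ref{lem:lcm}. The table lists the resulting possibilities.
\end{proof}

Any set $\mathcal{S}$ as in the table is a union of trees as in Proposition \ref{prop:gens}. Indeed, each $m_i$ lies in an extra component, so $\mathcal{S}$ is contained in such a union, and both sets have $\mu(\CA)$ elements. A pair is closed exactly when its two indices, and no others, share a critical degree that has no extra component. Hence \emph{the closed pairs are $\{1,2\}$ in Cases \textup{2(a)} and \textup{4(b)}, both $\{1,2\}$ and $\{3,4\}$ in Case \textup{2(b)}, and there are none in the other cases}.

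We can now prove the main theorem, in a slightly more precise form.

\begin{theorem}[{\cite[Theorem 3.10]{KO}}]\label{thm:main}
Let the variables and $\mathcal{S}$ be as in Theorem \ref{thm:critical}. Let $\mathcal{I}$ be the set of binomials $x_i^{u_i}x_j^{u_j}-x_k^{u_k}x_l^{u_l}$ of type $(2,2)$ with $u_i<c_i$, $u_j<c_j$ and $x_k^{u_k}x_l^{u_l}$ indispensable. Let $\mathcal{R}$ be empty in Cases \textup{1, 2(c), 3} and \textup{4(a)}. In the other cases, let $\mathcal{R}$ be the set of binomials $x_1^{u_1}x_2^{u_2}-x_3^{u_3}x_4^{u_4}\notin\mathcal{I}$ of type $(2,2)$ such that:
\begin{itemize}
\item in Cases \textup{2(a)} and \textup{4(b)}, $u_1\leq c_1$ and $x_3^{u_3}x_4^{u_4}$ is indispensable;
\item in Case \textup{2(b)}, $u_1\leq c_1$ and $u_3\leq c_3$, and there are no $\alpha\in\mathbb{N}$ and $x_1^{v_1}x_2^{v_2}-x_3^{v_3}x_4^{v_4}$ of type $(2,2)$ for which $x_1^{v_1}x_2^{v_2}$ properly divides $x_1^{u_1+\alpha c_1}x_2^{u_2-\alpha c_2}$, or $x_3^{v_3}x_4^{v_4}$ properly divides $x_3^{u_3+\alpha c_3}x_4^{u_4-\alpha c_4}$.
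\end{itemize}
Then $\mathcal{S}\cup\mathcal{I}\cup\mathcal{R}$ is a minimal system of generators of $\IA$. More precisely,
\[
\mathcal{I}=\{f_b\mid b\text{ split},\ |F_b|=2\},\qquad
\mathcal{R}=\{f_b\mid b\text{ split},\ |F_b|>2\}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:gens}(a) it is enough to prove the two equalities. Note first that if a binomial of type $(2,2)$ has degree $b$ and $G_b$ is disconnected, then $b$ is split, by Lemma \ref{lem:nomultiple}. Its two terms then lie in the two components.

\smallskip
\emph{The set $\mathcal{I}$.} Let $f\in\mathcal{I}$ have degree $b$. By Corollary \ref{cor:indisp}(a), $G_b$ is disconnected and $x_k^{u_k}x_l^{u_l}$ is isolated. So $b$ is split, and the other term is isolated by Lemma \ref{lem:two}(a). Hence $|F_b|=2$ and $f=f_b$. Conversely, if $b$ is split and $|F_b|=2$, both terms of $f_b$ are isolated, and the same two results give $f_b\in\mathcal{I}$.

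\smallskip
\emph{If $b$ is split and $|F_b|>2$, then $f_b\in\mathcal{R}$.} We have just seen that $f_b\notin\mathcal{I}$. By Lemma \ref{lem:two}(b), one of the two supports is a closed pair. So we are in Case 2(a), 2(b) or 4(b), and $f_b=x_1^{u_1}x_2^{u_2}-x_3^{u_3}x_4^{u_4}$ with $u_1\leq c_1$ and $u_3\leq c_3$. In Cases 2(a) and 4(b) the pair $\{3,4\}$ is not closed, so $x_3^{u_3}x_4^{u_4}$ is isolated and hence indispensable. In Case 2(b), suppose that $x_1^{u_1+\alpha c_1}x_2^{u_2-\alpha c_2}=mx_1^{v_1}x_2^{v_2}$ with $m\neq1$ and $x_1^{v_1}x_2^{v_2}-x_3^{v_3}x_4^{v_4}$ of type $(2,2)$. Then $mx_3^{v_3}x_4^{v_4}\in F_b$ involves variables of both components, which is impossible. The other divisibility is excluded in the same way.

\smallskip
\emph{Every element of $\mathcal{R}$ arises in this way.} Let $f=x_1^{u_1}x_2^{u_2}-x_3^{u_3}x_4^{u_4}\in\mathcal{R}$ have degree $b$. It suffices to show that $b$ is split and $u_3\leq c_3$. Indeed, then $f=f_b$, and $|F_b|>2$ because $f\notin\mathcal{I}$. In Cases 2(a) and 4(b), both facts follow from Corollary \ref{cor:indisp}(a) and Lemma \ref{lem:two}(a).

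In Case 2(b), $u_3\leq c_3$ is given. Write $f$ as a linear combination of products $mg$ of degree $b$, with $m$ a monomial and $g\in\mathcal{B}$, and evaluate at the point $P=(1,1,0,0)$. Since $f(P)=1$, some product $mg$ does not vanish at $P$. Then $m\in\Bbbk[x_1,x_2]$, and $g\notin\mathcal{S}=\{p_{12},p_{34}\}$. So $g=f_{b'}$ for a split degree $b'$, and $g(P)\neq0$ forces $g=x_1^{v_1}x_2^{v_2}-x_3^{v_3}x_4^{v_4}$. In the monomial $mx_1^{v_1}x_2^{v_2}\in F_b$, replace $x_1^{c_1}$ by $x_2^{c_2}$ until the exponent of $x_1$ lies in $\{1,\ldots,c_1\}$. Say that this takes $\alpha\geq0$ steps. By \eqref{eq:gap} the result is $x_1^{u_1}x_2^{u_2}$, so
\[
mx_1^{v_1}x_2^{v_2}=x_1^{u_1+\alpha c_1}x_2^{u_2-\alpha c_2}.
\]
The definition of $\mathcal{R}$ now gives $m=1$. Hence $b=b'$ is split.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.11]{KO}}]\label{thm:unique}
The minimal system of binomial generators of $\IA$ is unique if and only if that of $\CA$ is unique and $\mathcal{R}=\varnothing$.
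\end{theorem}

\begin{proof}
By Lemma \ref{lem:tree} and Corollary \ref{cor:indisp}(b), uniqueness for $\IA$ means that $|F_b|=2$ for every split and every critical $b$. By Theorem \ref{thm:main}, the condition on the split degrees says that $\mathcal{R}=\varnothing$.

The condition on the critical degrees is equivalent to uniqueness for $\CA$. If it fails, Proposition \ref{prop:gens}(b) provides two different minimal systems of $\CA$. If it holds, $\IA$ contains only one binomial in each critical degree. By the graded Nakayama lemma, every minimal binomial system of $\CA$ has the same degrees as $\mathcal{S}$, and so it equals $\mathcal{S}$.
\end{proof}

\begin{remark}
In the arXiv version of \cite[Theorem 3.10]{KO}, the symbols $c_j$ in the definition of $\mathcal{I}$ and $\alpha u_4$ in that of $\mathcal{R}$ are misprints for $c_{i_j}$ and $\alpha c_4$. Also, the two inequalities in Case 2(b) are joined there by ``and/or''. We have required both, since the theorem is false if only one is required, as the next example shows.
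\end{remark}

\begin{example}
Take $\mathcal{A}=\{25,30,57,76\}$, one of the examples in \cite{KO}. Here $F_{150}=\{x_1^6,x_2^5\}$ and $F_{228}=\{x_3^4,x_4^3\}$, so we are in Case 2(b) with $(c_1,c_2,c_3,c_4)=(6,5,4,3)$. The fiber
\[
F_{285}=\{x_1^3x_2^7,\ x_1^9x_2^2,\ x_3x_4^3,\ x_3^5\}
\]
has two components, and $f_{285}=x_1^3x_2^7-x_3x_4^3\in\mathcal{R}$. The binomial $x_1^9x_2^2-x_3x_4^3\notin\mathcal{I}$ has $u_3\leq c_3$. It also satisfies the condition on proper divisors, because no monomial of $F_{285}$ involves variables of both components. With ``or'' it would belong to $\mathcal{R}$ as well. But by Lemma \ref{lem:tree} a minimal system has only one element of degree $285$.
\end{example}

\end{document}
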